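\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Cyclicity in the Dirichlet space]
{On the El-Fallah--Kellay--Ransford criterion for cyclicity in the Dirichlet space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an outer function in the Dirichlet space, and let $E_t$ be the
$t$-neighborhood of its boundary zero set. El-Fallah, Kellay and Ransford proved
that $f$ is cyclic if $|E_t|=O(t^\mu)$ for some $\mu>0$ and
$\int_0 dt/|E_t|=\infty$. We give a short proof from first principles, by
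averaging an explicit sequence of holomorphic cut-off functions.
A variant of the argument shows that the integral condition can be weakened
to the requirement that the zero set have capacity zero.
\end{abstract}


\maketitle

\section{Introduction}\label{S:intro}

Write $\DD$ for the unit disk, $\TT$ for the unit circle, and $dA:=dx\,dy/\pi$.
A holomorphic function $f$ on $\DD$ belongs to the {\em Dirichlet space} $\cD$ if
$$
\cD(f):=\int_\DD|f'|^2\,dA<\infty.
$$
We give $\cD$ the Hilbert-space norm $\|f\|_\cD^2:=\|f\|_{H^2}^2+\cD(f)$.
The closure in $\cD$ of the polynomial multiples of $f$ is denoted by $[f]$,
and $f$ is {\em cyclic} when $[f]=\cD$. Since polynomials are dense in $\cD$,
this is the same as asking that $1\in[f]$.

Brown and Shields \cite{BS} proved that a cyclic function is outer and that its
radial zero set has logarithmic capacity zero, and they asked about the converse.
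Chen, Fang and Guo \cite{CFG} have recently given a counterexample, so some
further hypothesis is needed. Our subject is the following positive result of
El-Fallah, Kellay and Ransford \cite[Theorem~1.1]{EKR2}. In its statement,
$E_t$ is the set of points of $\TT$ at arclength distance at most $t$ from $E$,
and $|\cdot|$ is Lebesgue measure on $\TT$.

\begin{thm}\label{T:main}
Let $f$ be an outer function in $\cD$, with boundary zero set
\begin{equation}\label{E:zero}
E:=\{\zeta\in\TT:\liminf_{z\to\zeta}|f(z)|=0\}.
\end{equation}
Then $f$ is cyclic, provided that
\begin{equation}\label{E:power}
|E_t|=O(t^\mu)\quad(t\to0)\qquad\text{for some }\mu>0,
\end{equation}
and
\begin{equation}\label{E:div}
\int_0^\pi\frac{dt}{|E_t|}=\infty.
\end{equation}
\end{thm}

\begin{rems}
(i) The proof in \cite{EKR2} approximates $1$ by outer functions whose boundary
modulus is a prescribed function of the distance to $E$. It uses Carleson's
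formula for the Dirichlet integral \cite{Ca}, theorems of Richter and Sundberg on
minima, products and powers of outer functions \cite{RS2}, a fusion lemma,
an energy estimate that requires a concavity hypothesis, and a regularization of
$|E_t|$, by the rising-sun lemma, to secure that hypothesis.

(ii) The proof given here needs none of these. It takes for granted only the
basic properties of outer functions and weak compactness in Hilbert space.
From \eqref{E:power} we construct one function $H$ with positive real part that
blows up on $E$. The functions $(1+tH)^{-m}$ lie in $[f]$, and \eqref{E:div}
supplies convex combinations of them that converge to $1$.
The weights in these combinations need only be decreasing, which is why no
regularization is called for.
\end{rems}

Two standard lemmas are proved in \S\ref{S:background}.
In \S\ref{S:Korenblum} we show that $[f]$ contains the Lipschitz holomorphic
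functions that vanish fast enough on $E$. The cut-off functions are built in
\S\ref{S:cutoff} and averaged in \S\ref{S:proof}, where the proof of
Theorem~\ref{T:main} ends. The last section, on which that proof does not depend,
discusses earlier work and shows that \eqref{E:div} can be replaced by capacity zero.

\section{Preliminaries on the Dirichlet space}\label{S:background}

We write $\|\cdot\|_2$ for the norm of $L^2(\DD,dA)$. The notation $X\lesssim Y$
means that $X\le CY$ for a constant $C$, and $X\asymp Y$ means that
$X\lesssim Y\lesssim X$. If $F(z)=\sum c_nz^n$, then
\begin{equation}\label{E:norms}
\|F\|_2^2=\sum_{n\ge0}\frac{|c_n|^2}{n+1},\qquad
\|F\|_{H^2}^2=\sum_{n\ge0}|c_n|^2,\qquad
\cD(F)=\sum_{n\ge0}n|c_n|^2.
\end{equation}

\begin{lem}\label{L:limit}
Let $f\in\cD$. If $F_n\in[f]$, if $F_n\to F$ pointwise on $\DD$, and if
$\sup_n\cD(F_n)<\infty$, then $F\in[f]$.
\end{lem}

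\begin{proof}
Since $\|F_n\|_\cD^2\le|F_n(0)|^2+2\cD(F_n)$, some subsequence converges weakly
in the Hilbert space $[f]$. Point evaluations are continuous, so its limit is $F$.
\end{proof}

The next lemma is due to Richter and Sundberg \cite[Corollary~5.5]{RS1};
see also Aleman \cite{Al}. We include a proof by the usual method of dilation.

\begin{lem}\label{L:dom}
If $f\in\cD$, $\phi\in H^\infty$ and $\phi f\in\cD$, then $\phi f\in[f]$.
\end{lem}

\begin{proof}
For $0<r<1$ write $F_r(z):=F(rz)$. The Taylor polynomials of $\phi_r$ and their
derivatives converge uniformly on $\DD$, so $\phi_rf\in[f]$.
Differentiating $\phi_rf=(\phi f)_r+\phi_r(f-f_r)$ and using Cauchy's estimate
$|\phi_r'|\le\|\phi\|_\infty/(1-r)$, we get
$$
\|(\phi_rf)'\|_2\le\|(\phi f)'\|_2
+\|\phi\|_\infty\Bigl(\|f'\|_2+\frac{\|f-f_r\|_2}{1-r}\Bigr).
$$
By \eqref{E:norms} and the inequality $1-r^n\le n(1-r)$, the last quotient is at
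most $\|f'\|_2$. Now let $r\to1$ and apply Lemma~\ref{L:limit}.
\end{proof}

If $f$ is outer and the closed set $E$ in \eqref{E:zero} is empty, then $1/f$ is
bounded, and Lemma~\ref{L:dom} shows that $f$ is cyclic. From now on we therefore
assume that $E\ne\emptyset$, and we put
$$
d(z):=\dist(z,E)\qquad(z\in\DD),
$$
where $\dist$ is Euclidean distance. Note that $0<d\le2$.

\section{Korenblum's method}\label{S:Korenblum}

This section contains everything that we need to know about $f$.

\begin{thm}\label{T:Korenblum}
Let $f\in\cD$ be outer, and suppose that the set $E$ in \eqref{E:zero} has measure
zero. If $g$ is holomorphic on $\DD$, and both $g'$ and $g/d^4$ are bounded,
then $g\in[f]$.
\end{thm}

This is a weak form of \cite[Theorem~3.1]{EKR2}. As in that paper, we follow
Korenblum \cite{Ko} in removing $f$ gradually, by localizing its boundary modulus.
For the weak form, pointwise estimates and a single passage to the limit suffice.
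Estimates of this type, and the rational factors used below, are traditional in
the study of closed ideals; see for instance \cite{Bo,Mat}.

We may suppose that $f(0)>0$. Let $f^*$ be the radial limit of $f$, and for a
Borel set $V\subset\TT$ let
$$
f_V(z):=\exp\Bigl(\frac1{2\pi}\int_V\frac{\zeta+z}{\zeta-z}
\log|f^*(\zeta)|\,|d\zeta|\Bigr).
$$
Then $f=f_Vf_{\TT\setminus V}$. The boundary modulus of the outer function $f_V$ is
$|f^*|$ on $V$ and $1$ elsewhere, so
\begin{equation}\label{E:fV}
\|f_V\|_2\le\|f_V\|_{H^2}\le1+\|f\|_{H^2}.
\end{equation}

\begin{lem}\label{L:local}
Suppose that the boundary $\partial V$ of $V$ in $\TT$ is non-empty. Then
$$
\dist(z,\partial V)^4\,|f_V'(z)|\le C\bigl(1+|f(z)|+|f'(z)|\bigr)\qquad(z\in\DD),
$$
where $C$ depends only on $f$.
\end{lem}

\begin{proof}
Fix $z$ and put $\rho:=\dist(z,\partial V)\le2$. By \eqref{E:fV} the Taylor
coefficients of $f_V$ are bounded uniformly in $V$, so
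$|f_V'(z)|\lesssim(1-|z|)^{-2}$. This settles the case $1-|z|\ge\rho^2$.

Suppose that $1-|z|<\rho^2$. The arc $\{\zeta\in\TT:|\zeta-z|<\rho\}$, which may be
empty, does not meet $\partial V$. It is therefore disjoint from one of the sets
$V$ and $\TT\setminus V$; call that set $U$. With
$L:=\frac1{2\pi}\int_\TT\bigl|\log|f^*|\bigr|\,|d\zeta|$, the definition of $f_U$ gives
$$
\bigl|\log|f_U(z)|\bigr|\le\frac{1-|z|^2}{\rho^2}L\le2L,
\qquad
\Bigl|\frac{f_U'(z)}{f_U(z)}\Bigr|\le\frac{2L}{\rho^2}.
$$
So, at the point $z$, both $f_U$ and $1/f_U$ are bounded by $e^{2L}$, and their
derivatives by $2Le^{2L}/\rho^2$. Since $f_V$ is either $f_U$ or $f/f_U$,
the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Korenblum}]
We have $|E_s|\to0$ as $s\to0$. Let $s>0$ be so small that $E_s\ne\TT$.
The components of $E_s$ are arcs of length at least $2s$, so $\partial E_s$ has at
most $|E_s|/s$ points. Define
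$$
b_s(z):=\prod_{\zeta\in\partial E_s}\frac{1-\bar\zeta z}{1+s-\bar\zeta z}
=\prod_{\zeta\in\partial E_s}\Bigl(1-\frac{s}{1+s-\bar\zeta z}\Bigr).
$$
For $\zeta\in\partial E_s$ and $z\in\DD$ we have $\re(1-\bar\zeta z)>0$ and
$d(z)\le|\zeta-z|+s$, whence
$$
|1+s-\bar\zeta z|\ge\max\{|\zeta-z|,s\}\ge d(z)/2.
$$
Thus every factor of $b_s$ has modulus at most $1$, and
\begin{equation}\label{E:b}
|b_s(z)|\le\frac{2\dist(z,\partial E_s)}{d(z)},\qquad
|b_s'(z)|\le\frac{4|E_s|}{d(z)^2},\qquad
|1-b_s(z)|\le\frac{2|E_s|}{d(z)}.
\end{equation}

Let $F_s:=g\,b_s^4f_{E_s}$. By \eqref{E:b} and the hypotheses on $g$, we have
$|gb_s^4|\lesssim\dist(\cdot,\partial E_s)^4$ and $|(gb_s^4)'|\lesssim1$,
uniformly in $s$. Lemma~\ref{L:local} now gives
$$
|F_s'|\lesssim|f_{E_s}|+1+|f|+|f'|,
$$
so $\sup_s\cD(F_s)<\infty$ by \eqref{E:fV}.

The closure of $\TT\setminus E_s$ is compact and disjoint from $E$, so $|f^*|$ is
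bounded away from zero there. Hence $F_s/f=gb_s^4/f_{\TT\setminus E_s}$ is bounded,
and $F_s\in[f]$ by Lemma~\ref{L:dom}. As $s\to0$, both $b_s$ and $f_{E_s}$ tend
to $1$ pointwise, so $F_s\to g$. By Lemma~\ref{L:limit}, $g\in[f]$.
\end{proof}

\section{Cut-off functions}\label{S:cutoff}

We next use \eqref{E:power} to produce functions to which
Theorem~\ref{T:Korenblum} applies. Decreasing $\mu$ if necessary, we assume that
$\mu\le1$, and we fix
$$
\eps:=\mu/4,\qquad m:=2/\eps.
$$

\begin{thm}\label{T:cutoff}
Let $E$ be a non-empty closed subset of $\TT$ satisfying \eqref{E:power}.
Then there are holomorphic functions $g_0,g_1,\dots$ on $\DD$ such that,
with constants independent of $k$ and of the point of $\DD$:
\begin{itemize}
\item[(i)] $g_k\to1$ pointwise as $k\to\infty$,
\item[(ii)] $|g_k|\lesssim4^kd^4$ and $|g_k'|\lesssim4^kd^3$,
\item[(iii)] $\sum_{k\ge0}|g_k'|\lesssim1/d$.
\end{itemize}
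\end{thm}

We first set up some notation. For $n\ge0$, let $Z_n$ be a subset of $E$ of least
cardinality such that every point of $E$ is within distance $2^{-n}$ of $Z_n$,
and let $N_n$ be this cardinality. Then
\begin{equation}\label{E:N}
1\le N_n\le N_{n+1}\qquad\text{and}\qquad N_n\le2^n|E_{2^{-n}}|.
\end{equation}
For the last inequality, take a maximal subset of $E$ with mutual distances
greater than $2^{-n}$. It has at least $N_n$ points, and the arcs of length
$2^{-n}$ centered at these points are disjoint subsets of $E_{2^{-n}}$.
We also partition $\DD$ into the sets
$\Omega_n:=\{z\in\DD:2^{-n}<d(z)\le2^{1-n}\}$, $n\ge0$, and note that
\begin{equation}\label{E:Omega}
\dist(z,Z_n)\le3\cdot2^{-n}\qquad(z\in\Omega_n).
\end{equation}

The following lemma is an old device. Functions of positive real part that blow
up on a given set are familiar from the theory of peak sets \cite{NO,NW}, and
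potentials of this kind have served as holomorphic substitutes for the distance
in boundary interpolation \cite{BO}.

\begin{lem}\label{L:sector}
Let $\nu$ be a finite positive measure carried by a set $K\subset\TT$, and let
$H_\nu(z):=\int(1-\bar\zeta z)^{\eps-1}\,d\nu(\zeta)$. Then, for $z\in\DD$,
with constants depending only on $\eps$,
$$
\re H_\nu(z)\asymp\int|\zeta-z|^{\eps-1}\,d\nu(\zeta)
\qquad\text{and}\qquad
|H_\nu'(z)|\lesssim\frac{\re H_\nu(z)}{\dist(z,K)}.
$$
\end{lem}

\begin{proof}
The argument of $(1-\bar\zeta z)^{\eps-1}$ is at most $(1-\eps)\pi/2$ in absolute
value, so its real part is comparable to its modulus. This is the first
assertion. The second follows from it, because
$|H_\nu'(z)|\le\int|\zeta-z|^{\eps-2}\,d\nu(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cutoff}]
By \eqref{E:power} and \eqref{E:N} we have $N_n\lesssim2^{(1-4\eps)n}$, so
$$
\nu:=\sum_{n\ge0}2^{-(1-3\eps)n}\sum_{\zeta\in Z_n}\delta_\zeta
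$$
is a finite measure on $E$. Put $H:=H_\nu$. If $z\in\Omega_n$ then, keeping only
the point of $Z_n$ nearest to $z$, we get from Lemma~\ref{L:sector} and
\eqref{E:Omega} that
\begin{equation}\label{E:growth}
\re H(z)\gtrsim2^{-(1-3\eps)n}\,2^{(1-\eps)n}=2^{2\eps n}\ge d(z)^{-2\eps}.
\end{equation}
Now define
$$
g_k:=(1+2^{-\eps k}H)^{-m}\qquad\text{and}\qquad x_k:=2^{-\eps k}\re H.
$$
Property (i) is clear. Since $|H'|\lesssim(\re H)/d$ by Lemma~\ref{L:sector}, we have
$$
|g_k|\le x_k^{-m}
\qquad\text{and}\qquad
|g_k'|\lesssim\frac{x_k}{d\,(1+x_k)^{m+1}}\le\frac{\min\{x_k,x_k^{-m}\}}{d}.
$$
By \eqref{E:growth}, $x_k^{-m}\lesssim4^kd^4$, and this gives (ii).
At each point of $\DD$, the numbers $x_k$ form a geometric progression with ratio
$2^{-\eps}$. Summing separately over $x_k\le1$ and $x_k>1$, we obtain
$\sum_k\min\{x_k,x_k^{-m}\}\le2/(1-2^{-\eps})$, and this gives (iii).
\end{proof}

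\section{End of the proof of Theorem~\ref{T:main}}\label{S:proof}

Let $f$ and $E$ be as in Theorem~\ref{T:main}, and let $(g_k)$ be the sequence
given by Theorem~\ref{T:cutoff}. By \eqref{E:power}, $E$ has measure zero.
So property (ii) and Theorem~\ref{T:Korenblum} show that $g_k\in[f]$ for every $k$.

By \eqref{E:N},
$$
\int_{2^{-k}}^{2^{1-k}}\frac{dt}{|E_t|}\le\frac{2^{-k}}{|E_{2^{-k}}|}\le\frac1{N_k},
$$
so \eqref{E:div} implies that $S_k:=\sum_{j=0}^k1/N_j\to\infty$.
Put $a_k:=1/(N_kS_k)$. (These weights are a discrete counterpart of the derivative
of the logarithmic profile used in \cite[\S6]{EKR2}.) The sequence $(a_k)$ is
decreasing, with $a_0=1$, and
\begin{equation}\label{E:Dini}
\sum_ka_k=\infty,\qquad\sum_kN_ka_k^2<\infty.
\end{equation}
This is the Abel--Dini theorem: we have $\sum_{k=p+1}^qa_k\ge1-S_p/S_q$ for $p<q$,
and $N_ka_k^2\le1/S_{k-1}-1/S_k$ for $k\ge1$.

Let $W:=\sum_ka_k|g_k'|$. On $\Omega_n$, properties (ii) and (iii) give
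$$
W\le\sum_{k<n}|g_k'|+a_n\sum_{k\ge n}|g_k'|
\lesssim4^nd^3+\frac{a_n}{d}\lesssim1+2^na_n.
$$
By \eqref{E:Omega} we have $A(\Omega_n)\le9\cdot4^{-n}N_n$. Therefore
$$
\|W\|_2^2\lesssim1+\sum_nN_na_n^2<\infty.
$$
Finally, consider the averages
$$
G_n:=\frac{a_0g_0+\dots+a_ng_n}{a_0+\dots+a_n}\in[f].
$$
They tend to $1$ pointwise, by (i) and \eqref{E:Dini}, and they satisfy
$|G_n'|\le W$. Lemma~\ref{L:limit} shows that $1\in[f]$, so $f$ is cyclic.\qed

\section{Sets of capacity zero}\label{S:capacity}

Cyclicity of an outer function in $\cD$ with countable zero set $E$ was proved by
Hedenmalm and Shields \cite{HS} for functions continuous on $\overline\DD$, and by
Richter and Sundberg \cite{RS3} in general. Uncountable sets were first treated in
\cite{EKR1}. Condition \eqref{E:div} implies that $E$ has capacity zero, and the
two are equivalent for the generalized Cantor sets of \cite{EKR2}, so
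Theorem~\ref{T:main} answers the question of Brown and Shields for those sets.
A textbook account is given in \cite[Chapter~9]{EKMR}, and versions for regular
sets in weighted Dirichlet spaces appear in \cite{EKR3,BEEH}.

In the other direction, Malman \cite{Mal}, building on \cite{CFG}, has constructed
a set of capacity zero that satisfies Carleson's condition
$\log\dist(\cdot,E)\in L^1(\TT)$ and is the zero set of a non-cyclic,
H\"older-continuous outer function in $\cD$. The next theorem shows that no such
example satisfies \eqref{E:power}. We know of no earlier proof of it.

\begin{thm}\label{T:cap}
Let $f\in\cD$ be outer. If the set $E$ in \eqref{E:zero} satisfies \eqref{E:power}
and has logarithmic capacity zero, then $f$ is cyclic.
\end{thm}

We use one classical fact \cite[Theorem~3.4.1]{EKMR}: if $E\subset\TT$ is closed
and of capacity zero, then there exists $u\in\cD$ such that $|u(z)|\to\infty$ as
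$z\to\zeta$, for every $\zeta\in E$. The plan is to average cut-off functions as
before, but to let $u$ choose the scale of the cut-off near each point of $E$.

\begin{proof}
Let $\cT$ be the family of those half-open dyadic arcs that meet $E$, including
$\TT$ itself. For each $I\in\cT$ pick $\zeta_I\in E\cap I$.
All arcs below belong to $\cT$, and implied constants do not depend on the arc.

{\em Step 1: the weights.}
Put $z_I:=(1-|I|/2\pi)\zeta_I$. Let $a_\TT:=0$, and otherwise let
$a_I:=|u(z_I)-u(z_{I'})|$, where $I'$ is the parent of $I$.
The hyperbolic distance from $z_I$ to $z_{I'}$ is at most an absolute constant $R$.
By the mean value inequality, $a_I^2\lesssim\int_{B_I}|u'|^2\,dA$, where $B_I$ is the
hyperbolic disk with center $z_I$ and radius $R+1$. These disks have bounded
overlap, so $\sum_Ia_I^2<\infty$. Also, since $E$ is compact,
$$
\tau_I:=\sum_{J\supset I}a_J\ge|u(z_I)-u(0)|\to\infty\qquad(|I|\to0).
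$$
For $\tau>0$, let $\cT_\tau:=\{I:\tau_I-a_I<\tau\le\tau_I\}$. This is the family of
maximal arcs with $\tau_I\ge\tau$. It is a finite disjoint cover of $E$, and the
length of its longest arc tends to $0$ as $\tau\to\infty$.

{\em Step 2: the potentials.}
By \eqref{E:power}, $\cT$ contains $O(2^{(1-4\eps)n})$ arcs of generation $n$, so
$\nu:=\sum_I|I|^{1-3\eps}\delta_{\zeta_I}$ is a finite measure on $E$.
Let $H_I$ be the function that Lemma~\ref{L:sector} associates with the measure
$|I|^{2\eps}\nu|_I$. Put $P_I:=\re H_I$ and $d_I(z):=\dist(z,E\cap I)$. Then
\begin{equation}\label{E:PI}
P_I\gtrsim(|I|/d_I)^{2\eps}\qquad\text{wherever }d_I\le|I|.
\end{equation}
To see this, choose $\zeta\in E\cap I$ with $|z-\zeta|\le2d_I(z)$, and then an arc
$J\subset I$ containing $\zeta$ with $d_I(z)/2<|J|\le d_I(z)$.
As $|z-\zeta_J|\le3d_I(z)$, the mass at $\zeta_J$ alone gives \eqref{E:PI}.
We claim next that
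\begin{equation}\label{E:one}
\int_\DD\frac{P_I}{d_I^2(1+P_I)^{2m}}\,dA\lesssim1.
\end{equation}
The set where $d_I\le|I|$ has area $O(|I|^2)$, and on it the integrand is at most
$P_I^{-m}d_I^{-2}\lesssim|I|^{-2}$, by \eqref{E:PI}. On the remaining set,
$d_I(z)\le|z-\zeta|\le2d_I(z)$ for all $\zeta\in E\cap I$. There we have
$d_I\asymp r:=|z-\zeta_I|$ and $P_I\asymp Mr^{\eps-1}$, where $M:=|I|^{2\eps}\nu(I)$.
So this set contributes at most a constant times
$$
\int_0^\infty\frac{Mr^{\eps-1}}{(1+Mr^{\eps-1})^2}\,\frac{dr}{r}=\frac1{1-\eps},
$$
and \eqref{E:one} follows.

{\em Step 3: the cut-off functions.}
For $\tau>0$ let
$$
g_\tau:=\Bigl(1+\sum_{I\in\cT_\tau}H_I\Bigr)^{-m}
\qquad\text{and}\qquad Q_\tau:=\sum_{I\in\cT_\tau}P_I.
$$
As $\tau\to\infty$ we have $\sum_{I\in\cT_\tau}|I|^{2\eps}\nu(I)\to0$, so $g_\tau\to1$
pointwise. By Lemma~\ref{L:sector}, uniformly in $\tau$,
\begin{equation}\label{E:gtau}
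|g_\tau'|\lesssim\sum_{I\in\cT_\tau}\frac{P_I}{d_I(1+Q_\tau)^{m+1}}
\le\frac1{d\,(1+Q_\tau)^m}.
\end{equation}
Since $d=\min_{I\in\cT_\tau}d_I$, it follows from \eqref{E:PI} that
$1+Q_\tau\ge c_\tau d^{-2\eps}$ for some $c_\tau>0$. Thus $g_\tau/d^4$ and $g_\tau'$
are bounded, and $g_\tau\in[f]$ by Theorem~\ref{T:Korenblum}.

{\em Step 4: averaging.}
Summing generation by generation gives $\sum_{J\subset I}P_J=P_I/(1-2^{-2\eps})$.
Hence, whenever $I\in\cT_\tau$,
$$
\frac{Q_\tau}{1-2^{-2\eps}}=\sum_{\tau_J\ge\tau}P_J
\ge R_I:=\sum_{\tau_J\ge\tau_I}P_J\ge P_I.
$$
A given arc $I$ belongs to $\cT_\tau$ for $\tau$ in an interval of length $a_I$.
So, by \eqref{E:gtau} and the Cauchy--Schwarz inequality, the function
$W:=\int_0^\infty|g_\tau'|\,d\tau$ satisfies
$$
W^2\lesssim\Bigl(\sum_I\frac{a_IP_I}{d_I(1+R_I)^{m+1}}\Bigr)^2
\le\Bigl(\sum_I\frac{P_I}{(1+R_I)^2}\Bigr)
\Bigl(\sum_I\frac{a_I^2P_I}{d_I^2(1+P_I)^{2m}}\Bigr).
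$$
The first factor on the right is at most $1$. Indeed, list the arcs as
$I_1,I_2,\dots$ in order of non-decreasing $\tau_I$, and put
$T_j:=\sum_{i\ge j}P_{I_i}\le R_{I_j}$; then the $j$th term is at most
$(1+T_{j+1})^{-1}-(1+T_j)^{-1}$. By \eqref{E:one} we conclude that
$\|W\|_2^2\lesssim\sum_Ia_I^2<\infty$.

For $n\ge1$, the average $G_n:=\frac1n\int_0^ng_\tau\,d\tau$ is a finite convex
combination of the functions $g_\tau$, so it lies in $[f]$. Moreover $G_n\to1$
pointwise and $|G_n'|\le W$. By Lemma~\ref{L:limit}, $1\in[f]$.
\end{proof}

As a consequence, the Cantor sets in \cite[Corollary~1.2]{EKR2} may be replaced by
arbitrary closed sets satisfying \eqref{E:power}, that is, by closed sets of upper
box dimension less than one.

\begin{cor}
Let $f\in\cD$ be such that $|f|$ has a continuous extension to $\overline\DD$
whose zero set $E$ on $\TT$ satisfies \eqref{E:power}. For $f$ to be cyclic, it is
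necessary and sufficient that $f$ be outer and that $E$ have capacity zero.
\end{cor}

\begin{proof}
Here $E$ is both the radial zero set of $f$ and the set \eqref{E:zero}.
The conditions are necessary by the results of \cite{BS} recalled in
\S\ref{S:intro}, and sufficient by Theorem~\ref{T:cap}.
\end{proof}

\end{document}
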